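\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{thm}{Theorem}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}

\title{\bf M\"obius symmetry and periodic energy transfer\\ in the conformal flow on S$^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal flow is the resonant system for small rotationally symmetric solutions of the conformally invariant cubic wave equation on the three-sphere. Bizo\'n, Craps, Evnin, Hunik, Luyten and Maliborski showed that it has a three-dimensional invariant subspace on which the energy transfer is exactly periodic and uniformly bounded. We give a short, self-contained proof that bypasses the reduced nonlinear equations of motion. The flow commutes with the automorphisms of the unit disk, and the subspace consists of quadratic polynomials composed with such automorphisms. A comparison of three coefficients shows that the polynomial only rotates in phase, while the automorphism is governed by a linear system with constant coefficients. The resulting formula for the solutions also improves the known bound on the energy cascade from 16 to the optimal value 3.
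\end{abstract}

\section{Introduction}

A weakly nonlinear wave in a bounded domain keeps exchanging energy among its normal modes. When the frequencies are fully resonant, this exchange is described on long time scales by an infinite system of coupled equations for the mode amplitudes. Explicit solutions of such systems are rare, and they have been much sought after in studies of anti-de Sitter spacetime and of trapped Bose--Einstein condensates (see \cite{review} for a survey).

A basic example is the conformal flow, derived by Bizo\'n, Craps, Evnin, Hunik, Luyten and Maliborski \cite{CF} from the cubic wave equation on $\mathbb{R}\times\mathbb{S}^3$. Their central result, in sections 4 and 6 of \cite{CF}, concerns amplitudes of the form $\alpha_n=(b+an)p^n$. This form is preserved by the evolution, the energy spectrum is exactly periodic, and the spread of energy to high modes obeys a uniform bound. The last property distinguishes the conformal flow from the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG}.

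The proof in \cite{CF} inserts the ansatz into the flow, evaluates eight double sums and arrives at three coupled nonlinear equations for $a$, $b$ and $p$. Three conservation laws are then used to eliminate all variables but one. The simplest later proof known to us is due to Biasi, Bizo\'n and Evnin \cite{BBE} and applies to a large class of resonant systems. It reduces the closure of the ansatz to two summation identities for the couplings, and then likewise derives the three nonlinear equations and performs the elimination.

We shall replace the sums, the nonlinear equations and the elimination by a change of variables in a contour integral. A disk automorphism takes any point of the ansatz to a state with only two excited modes. The nonlinearity therefore has to be evaluated only on such states, and this amounts to squaring a linear function. The result is an infinitesimal symmetry transformation, which can be integrated at once.

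The symmetry itself is known. It is generated by the linear energy together with a complex conserved quantity found in \cite{BBE,BHP1} (see also \cite{BHP2}), whose origin was explained in \cite{breathing}. The closest precedent for our argument is again \cite{BBE}. After the reduced equations have been obtained there, the symmetry is seen to act on $p$ by M\"obius maps and is used, following \cite{BBCE}, to generate time-dependent solutions from stationary ones. The contour integral we use, and the counting behind it, come from \cite{CF}. A conformally invariant cross-ratio was noticed in its generalization in \cite{BBE2}, and the action of disk automorphisms on holomorphic functions modulo constants is classical \cite{AFP}. Our contribution is to apply the symmetry first, in finite form, and to deduce both the invariance of the ansatz and the motion within it from one polynomial identity, equation \eqref{key}. None of the results just cited is assumed in the proof.

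Section 2 states the theorem, and section 3 establishes the symmetry. The invariant subspace and the solutions on it are constructed in section 4, and their properties are read off in section 5, which completes the proof. Section 6 recovers the stationary states of \cite{CF} as a by-product, and section 7 contains concluding comments.

\section{The conformal flow and its periodic energy transfer}

The conformal flow is the system
\begin{equation}\label{flow}
i(n+1)\dot\alpha_n=\sum_{j=0}^\infty\sum_{k=0}^{n+j}\big[\min(n,j,k,n+j-k)+1\big]\,\bar\alpha_j\alpha_k\alpha_{n+j-k},\qquad n\ge0.
\end{equation}
Its charge and linear energy are
\[
Q=\sum_{n}(n+1)|\alpha_n|^2,\qquad E=\sum_{n}(n+1)^2|\alpha_n|^2,
\]
and its Hamiltonian $H$ is the sum over $n$ of $\bar\alpha_n$ times the right-hand side of \eqref{flow}. We consider solutions in $\ell^1$, a space that contains all sequences with finite $E$. After division by $n+1$, the couplings in \eqref{flow} are at most 1, so the vector field comes from a bounded real-trilinear map on $\ell^1$. It is thus locally Lipschitz, and solutions are determined by their initial data.

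Let $\M$ be the set of nonzero sequences
\begin{equation}\label{ansatz}
\alpha_n=b\,p^n+c\,np^{n-1},\qquad b,c,p\in\mathbb{C},\quad |p|<1.
\end{equation}
With $c=ap$, this is the ansatz of \cite{CF}. The two-mode states $(b,c,0,0,\dots)$, which are a limiting case there, correspond to $p=0$. As in \cite{CF}, we put
\begin{equation}\label{yS}
y=\frac{|p|^2}{1-|p|^2},\qquad S=|c|^2(1+y)^4,
\end{equation}
so that $S=|a|^2y(1+y)^3$ when $p\ne0$. The variable $y$ measures how far the spectrum extends towards high modes.

\begin{thm}
For every $\alpha(0)\in\M$, the following statements hold.
\begin{enumerate}
\item[(i)] The solution of \eqref{flow} exists for all times and stays in $\M$. The quantities $Q$, $E$ and $S$ are constant, and $H=Q^2-2S^2$.
\item[(ii)] With $\Omega=\frac16\sqrt{Q^2+12S^2}$, each function $e^{7iQt/6}\alpha_n(t)$ has period $2\pi/\Omega$. In particular, the motion is quasiperiodic and the spectrum $|\alpha_n|^2$ is exactly periodic.
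\item[(iii)] One has $y(t)=B+A\sin(\Omega t+\psi)$ for some phase $\psi$, where $A\ge0$ and
\begin{equation}\label{AB}
B+\frac12=\frac{E(Q+2S)}{2(Q^2+12S^2)},\qquad
A^2=\frac{S(Q-2S)(E^2-Q^2-12S^2)}{(Q^2+12S^2)^2}.
\end{equation}
\item[(iv)] The extreme values $y_\pm=B\pm A$ satisfy $(1+y_+)/(1+y_-)<3$, and no smaller constant works for all initial data in $\M$.
\end{enumerate}
\end{thm}

\noindent In \cite{CF,BBE}, the bound in (iv) is obtained with 16 in place of 3.

\section{M\"obius symmetry in the complex plane}

We encode the amplitudes in the function
\[
f(z)=\sum_{n=0}^\infty\alpha_nz^{n+1},
\]
and we \emph{identify functions that differ by an additive constant}. We shall only need functions holomorphic in a neighborhood of the closed unit disk. Define $\N[f]$, again up to a constant, through its derivative
\begin{equation}\label{N}
\N[f]'(z)=\frac1{2\pi i}\oint_{|w|=1}\overline{f(w)}\left(\frac{f(w)-f(z)}{w-z}\right)^2dw.
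\end{equation}
The difference quotient is holomorphic in $w$, so adding a constant to $f$ does not change the integral.

This quotient equals $\sum_{r,s\ge0}\alpha_{r+s}z^rw^s$. The coefficient of $z^nw^j$ in its square is therefore
\[
\sum_{r=0}^n\sum_{s=0}^j\alpha_{r+s}\,\alpha_{n+j-r-s}
=\sum_{k=0}^{n+j}\big[\min(n,j,k,n+j-k)+1\big]\,\alpha_k\alpha_{n+j-k},
\]
because $r$ runs from $\max(0,k-j)$ to $\min(n,k)$ when $r+s=k$. On the circle, $\overline{f(w)}=\sum_j\bar\alpha_jw^{-j-1}$, so the integration in \eqref{N} replaces $w^j$ by $\bar\alpha_j$. The two sides of \eqref{flow} are thus the coefficients of $z^n$ in $i\partial_tf'$ and $\N[f]'$, and the flow reads
\begin{equation}\label{flowf}
i\partial_tf=\N[f].
\end{equation}
The same expansion of $\bar f$ gives
\begin{equation}\label{QH}
Q=\frac1{2\pi i}\oint\bar f\,df,\qquad H=\frac1{2\pi i}\oint\bar f\,d\N[f].
\end{equation}

Now take an automorphism of the unit disk,
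\begin{equation}\label{phi}
\phi(z)=\frac{\bar\xi z+\bar\eta}{\eta z+\xi},\qquad|\xi|^2-|\eta|^2=1.
\end{equation}
It preserves the oriented unit circle and, like every M\"obius map, satisfies
\[
\frac1{(w-z)^2}=\frac{\phi'(w)\,\phi'(z)}{(\phi(w)-\phi(z))^2}.
\]
Write \eqref{N} for $f\circ\phi$, insert this identity and take $\phi(w)$ as the integration variable. The result is $\N[f\circ\phi]'(z)=\phi'(z)\,\N[f]'(\phi(z))$. Including a constant phase factor, we have
\begin{equation}\label{cov}
\N\big[e^{i\theta}f\circ\phi\big]=e^{i\theta}\,\N[f]\circ\phi .
\end{equation}
By the same substitution in \eqref{QH}, the functions $f$ and $e^{i\theta}f\circ\phi$ have the same $Q$ and the same $H$.

\section{The invariant subspace from two-mode states}

Put $\zeta=z/(1-pz)$. The sequence \eqref{ansatz} corresponds to $f=b\zeta+c\zeta^2$. The only pole of this function on the Riemann sphere is $1/p$, so a point of $\M$ determines $p$, and then $b$ and $c$. With $p=-\eta/\xi$, the map \eqref{phi} is $\phi=\bar\eta/\xi+\zeta/\xi^2$. Hence, $\M$ consists exactly of the functions
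\[
f=P\circ\phi,\qquad P(z)=\beta z+\gamma z^2,\quad(\beta,\gamma)\ne(0,0),
\]
the parameters being related by
\begin{equation}\label{dict}
p=-\frac\eta\xi,\qquad b=\frac{\beta\xi+2\gamma\bar\eta}{\xi^3},\qquad c=\frac\gamma{\xi^4}.
\end{equation}
Indeed, for given $b,c,p$ one can take $\xi=(1-|p|^2)^{-1/2}$ and $\eta=-p\xi$, and solve for $\gamma$ and $\beta$. From \eqref{yS}, \eqref{dict} and the invariance of $Q$,
\begin{equation}\label{ySQ}
y=|\eta|^2,\qquad S=|\gamma|^2,\qquad Q=|\beta|^2+2|\gamma|^2.
\end{equation}

In view of \eqref{cov}, it is enough to evaluate the nonlinearity on $P$. Its difference quotient is $\beta+\gamma z+\gamma w$, so $\N[P]'=\bar\beta(\beta+\gamma z)^2+2|\gamma|^2(\beta+\gamma z)$, that is,
\begin{equation}\label{NP}
\N[P]=Q\beta z+(Q-S)\gamma z^2+\tfrac13\bar\beta\gamma^2z^3.
\end{equation}
An infinitesimal M\"obius map changes $P$ by a quadratic polynomial times $P'$. We choose
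\[
V(z)=\kappa z^2-2Rz+\bar\kappa,\qquad\kappa=2\bar\beta\gamma,\qquad R=|\beta|^2+4|\gamma|^2=Q+2S,
\]
and find, dropping the constant term,
\[
\tfrac1{12}VP'=-\tfrac16Q\beta z-\big(\tfrac16Q+S\big)\gamma z^2+\tfrac13\bar\beta\gamma^2z^3.
\]
Comparison with \eqref{NP} yields
\begin{equation}\label{key}
\N[P]=\tfrac76\,QP+\tfrac1{12}\,VP'.
\end{equation}

To integrate \eqref{flowf}, write the initial state as $P\circ\phi_0$, keep $P$ fixed, and let the parameters of the automorphism solve the linear system
\begin{equation}\label{lin}
12i\dot\xi=R\xi-\kappa\bar\eta,\qquad12i\dot\eta=R\eta-\kappa\bar\xi.
\end{equation}
These equations give
\begin{equation}\label{ydot}
\frac{d}{dt}|\xi|^2=\frac{d}{dt}|\eta|^2=\tfrac16\Im\mu,\qquad\mu:=\bar\kappa\xi\eta,
\end{equation}
so \eqref{phi} defines a disk automorphism $\phi_t$ for every real $t$. Its numerator $U$ and denominator $W$ obey $12i\dot U=\bar\kappa W-RU$ and $12i\dot W=RW-\kappa U$. By the quotient rule, $12i\,\partial_t\phi_t=V\circ\phi_t$. Now set
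\begin{equation}\label{sol}
f(t,z)=e^{-7iQt/6}\,P\big(\phi_t(z)\big).
\end{equation}
The chain rule, \eqref{key} and \eqref{cov} give, in turn,
\[
i\partial_tf=e^{-7iQt/6}\Big(\tfrac76QP+\tfrac1{12}VP'\Big)\circ\phi_t=e^{-7iQt/6}\,\N[P]\circ\phi_t=\N[f].
\]
The Taylor coefficients of \eqref{sol} have the form \eqref{ansatz} with smooth $b,c,p$. They trace a smooth curve in $\ell^1$, which is therefore the unique solution with the given data. This proves that $\M$ is invariant. Since $P$ is fixed, $Q$ and $S$ are constant by \eqref{ySQ}. Evaluating $H$ on $P$ by means of \eqref{NP}, we get
\[
H=Q|\beta|^2+2(Q-S)|\gamma|^2=Q^2-2S^2.
\]

\section{Dynamics on the invariant subspace}

Differentiating \eqref{lin} shows that $\xi$ and $\eta$ both solve $144\,\ddot x=-(R^2-|\kappa|^2)\,x$, where
\[
R^2-|\kappa|^2=(Q+2S)^2-4S(Q-2S)=36\,\Omega^2>0.
\]
They are thus linear combinations of $e^{\pm i\Omega t/2}$. After a time $2\pi/\Omega$ both have changed sign, which leaves $\phi_t$ unchanged. By \eqref{sol}, this proves (ii).

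To express the motion of $y=|\eta|^2$ through the conserved quantities, we compute $E=\frac1{2\pi}\oint|f'|^2|dz|$. The substitution $w=\phi_t(z)$, for which $\phi_t'(z)=(\bar\xi-\eta w)^2$, and Parseval's identity give
\begin{equation}\label{E}
E=\frac1{2\pi}\oint\big|(\beta+2\gamma w)(\bar\xi-\eta w)\big|^2|dw|=R(1+2y)-2\Re\mu.
\end{equation}
By \eqref{lin} and \eqref{ydot},
\[
6\dot y=\Im\mu,\qquad12i\dot\mu=2R\mu-|\kappa|^2(1+2y).
\]
The imaginary part of the second equation says that $\Re\dot\mu=R\dot y$. Hence $E$ is constant, which completes (i). Its real part, combined with \eqref{E}, says that $\ddot y=-\Omega^2(y-B)$ with $B+\frac12=RE/(72\Omega^2)$. Finally, $|\mu|^2=|\kappa|^2y(1+y)$, so
\[
36\dot y^2=|\kappa|^2y(1+y)-\tfrac14\big(R(1+2y)-E\big)^2=36\Omega^2\big(A^2-(y-B)^2\big),
\]
where completing the square gives $A^2=|\kappa|^2(E^2-36\Omega^2)/(72\Omega^2)^2$. This is the oscillator equation of \cite{CF}. The values of $A$ and $B$ agree with \eqref{AB}, and (iii) follows.

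For (iv), note that $R-2|\kappa|=(|\beta|-2|\gamma|)^2\ge0$. Therefore,
\begin{equation}\label{ratio}
\frac{A^2}{(B+\frac12)^2}=\frac{|\kappa|^2}{R^2}\left(1-\frac{36\Omega^2}{E^2}\right)<\frac14.
\end{equation}
In particular, $2A<B+1$, which is equivalent to $1+y_+<3(1+y_-)$. To see that the constant is optimal, fix $\beta=2$ and $\gamma=1$, so that $R=2|\kappa|$, and let $y(0)\to\infty$. Since $2|\mu|\le|\kappa|(1+2y)$, equation \eqref{E} shows that $E\to\infty$, and hence $B\to\infty$. Then $A/(B+1)\to\frac12$ by \eqref{ratio}, and $(1+y_+)/(1+y_-)\to3$. The theorem is proved.

\begin{rem}
The Liouville integrability noted in \cite{CF} is visible as well. The part of $\M$ with $c\ne0$ is a complex, and hence symplectic, submanifold of complex dimension three. The functions $Q$, $E$ and $H$ are in involution on it, since the phase rotations generated by $Q$ and $E$ preserve this submanifold and all three functions. They are generically independent, because $Q$ and $H$ are independent functions of $|\beta|$ and $|\gamma|$ alone, whereas $E$ also varies with $\eta$.
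\end{rem}

\section{Stationary states}

A solution is stationary if $\alpha_n(t)=\alpha_n(0)e^{-i(\lambda-n\omega)t}$ with real $\lambda$ and $\omega$. Within $\M$, this requires $|p|$ to be constant, that is, $A=0$. There are two ways to meet this condition, and both produce stationary states.

If $\kappa=0$, then \eqref{lin} gives $\phi_t=e^{iRt/6}\phi_0$. According to whether $\gamma$ or $\beta$ vanishes, \eqref{sol} becomes
\[
f=e^{-iQt}\beta\,\phi_0\qquad\text{or}\qquad f=e^{-iQt/2}\gamma\,\phi_0^2.
\]
These are the two families in $\M$ with $\omega=0$ found in \cite{CF}.

If $\kappa\ne0$, then $A=0$ means that $E=6\Omega$. As $|\xi|$ is constant, $\xi$ is proportional to just one of the exponentials $e^{\pm i\Omega t/2}$, and \eqref{lin} gives $\kappa\bar\eta=(R\pm6\Omega)\xi$. Since $R-6\Omega<|\kappa|<R+6\Omega$, only the lower sign is compatible with $|\xi|^2-|\eta|^2=1$, and it can be realized for every such $P$. Then $\phi_t(z)=\phi_0(e^{i\Omega t}z)$, and the solution is stationary with
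\[
\omega=\Omega=\frac E6,\qquad\lambda+\omega=\frac76Q,\qquad
|p|+\frac1{|p|}=\frac{2R}{|\kappa|}=\left|\frac\beta\gamma\right|+4\left|\frac\gamma\beta\right|.
\]
The last equation has two solutions $|\beta/\gamma|$ for $0<|p|<2-\sqrt3$, and they merge at $|p|=2-\sqrt3$. These are the two remaining families of \cite{CF} in $\M$. They meet at $|\beta|=2|\gamma|$, the same ratio that makes the constant in (iv) optimal.

The stationary states of \cite{CF} outside $\M$ follow directly from \eqref{N}. (A quick proof of their stationarity from the contour integral is credited to G\'erard in \cite{BBE2}, and we claim no novelty for the following one.) Let $f$ be a finite Blaschke product, so that $|f|=1$ on the circle. The integrand in \eqref{N} is then
\[
\frac{f(w)-2f(z)+f(z)^2\,\overline{f(w)}}{(w-z)^2}.
\]
For $|z|<1$, the last two terms contain only powers $w^k$ with $k\le-2$ and integrate to zero, while the first gives $f'(z)$. Thus $\N[f]=f$, and $Ce^{-i|C|^2t}f$ is a solution for every $C\in\mathbb{C}$. Taking $f$ to be $z$ times a Blaschke product gives the Blaschke states of \cite{CF}. Taking $f(z)=\phi(z^m)$ gives their states supported on every $m$th mode.

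\section{Summary and open questions}

The three-dimensional invariant subspace of the conformal flow is the M\"obius orbit of the two-mode states. By \eqref{key}, every solution in it moves along a one-parameter group of symmetries, or in the language of mechanics, is a relative equilibrium. The inequality $|\kappa|<R$ makes the corresponding disk automorphisms elliptic, which accounts for the exact returns of the spectrum. The stronger inequality $|\kappa|\le R/2$ accounts for the uniform bound on the cascade.

Two questions are left untouched by this argument:
\begin{itemize}
\item Can the symmetry help in finding larger invariant subspaces? For a generic polynomial $P$ of degree $d$, the degree of $\N[P]$ is $2d-1$, while infinitesimal M\"obius maps only reach degree $d+1$. Our construction therefore stops at $d=2$, and other seed functions would be needed.
\item Is there an equally short treatment of the whole class of resonant systems in \cite{BBE}? We have considered only the conformal flow, where the symmetry acts by plain composition. The contour representations of \cite{BBE2} would be a natural starting point.
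\end{itemize}

\end{document}
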